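\documentclass{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand\eps{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Stab}{\textup{\textsc{Stab}}}
\newcommand{\Gap}{\textup{\textsc{Gap}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\overline{\mathbb{C}}_+}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newenvironment{proof}{{\it Proof:~}}{\hfill$\square$\par\medskip}

\begin{document}
\title{Complexity of stability tests for time-delay systems: polynomial time for one delay, coNP-hardness for two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Necessary and sufficient Lyapunov tests for linear time-delay systems have become steadily smaller. Their size still grows with the product of the delay and the norm of the coefficients, which can be exponential in the number of digits of the data. This paper determines when any test can avoid that growth. For one delay and rational data, stability is decided exactly in polynomial time, in any dimension and without genericity assumptions. For two known constant delays, deciding stability is coNP-hard, already for a damped oscillator with two delayed position feedbacks. The same holds for a scalar equation with three delays. When a tolerance on the spectral abscissa is part of the data, the classification by dimension and number of delays is complete: the problem is polynomial for one delay and for the scalar equation with two delays, and coNP-complete in every other case. Consequently, unless NP equals coNP, stable two-delay systems do not all have stability certificates of polynomial size, whether of Lyapunov-Krasovskii type or not.
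\end{abstract}

\section{Introduction}

The stability of a linear ordinary differential equation is settled by the Routh-Hurwitz test, or by one Lyapunov equation, in time polynomial in the number of digits of the data. Delays make the spectrum infinite, and two families of methods have taken the place of these tests. In the frequency domain, systems with one delay are analyzed by computing the frequencies at which roots cross the imaginary axis~\cite{Walton,ChenGuNett,Olgac}, with a separate study of multiple roots~\cite{Li}. With two delays, crossing curves can be described~\cite{GuNiculescuChen}, but even the scalar equation has an intricate stability region~\cite{HaleHuang}, which is sensitive to the arithmetic of the ratio of the delays~\cite{Mahaffy}. In the time domain, Lyapunov-Krasovskii functionals lead to hierarchies of linear matrix inequalities~\cite{Seuret} and, through the delay Lyapunov matrix~\cite{Kharitonov}, to finite necessary and sufficient conditions~\cite{Gomez}.

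Much recent work aims at lowering the cost of the latter conditions. Bajodek, Gouaisbaut and Seuret~\cite{Bajodek} asked whether their numerical complexity could be reduced, and gained many orders of magnitude with Legendre polynomials. Further tests rely on discretized functionals~\cite{AlexandrovaBelov} and on exponential test functions~\cite{Aleksandrova}. In all of them, the guaranteed size grows with $hr$, the largest delay times the norm of the coefficients. The order in~\cite{Bajodek}, for instance, exceeds $hr$, although the data may have only about $\log(hr)$ digits. Two questions arise. Is there a test whose cost is polynomial in the number of digits, as in the delay-free case? Does the answer depend on the number of delays?

The known lower bounds do not answer these questions. Toker and \"Ozbay~\cite{Toker} proved that stability independent of the delays, and stability over intervals of delays, are NP-hard. There, the delays are uncertain and their number grows with the instance. Plaisted~\cite{Plaisted} proved that detecting roots of modulus one of a sparse polynomial is NP-hard, again with a growing number of terms. To our knowledge, no hardness result was available for a fixed number of known delays, and no polynomial bound on the bit complexity was available for one delay.

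This paper answers both questions. Stability is decidable in polynomial time for one delay. It is coNP-hard for the equations
\begin{align}
\tfrac12\ddot x(t)+\dot x(t)+x(t)&=-b\,x(t-h_1)-\beta\,x(t-h_2),\label{eq:osc}\\
2\dot x(t)+x(t-1)&=-b\,x(t-h_1)-\beta\,x(t-h_2),\label{eq:three}
\end{align}
with rational gains $b,\beta\in(0,1)$ and integer delays. The only case left between these results is the scalar equation with two delays. For it, we give a test that is polynomial in the number of digits of the data and of a tolerance on the spectral abscissa.

Section~\ref{sec:problem} defines the decision problems and recalls the algebraic tools. Section~\ref{sec:prelim} proves two preliminary lemmas. The classification is established in Section~\ref{sec:main}, and its computational consequences are drawn in Section~\ref{sec:comp}. Section~\ref{sec:ex} illustrates the two algorithms.

\emph{Notations:} A complex variable is written $s=\sigma+i\omega$, and $\Cp$ is the closed half-plane $\sigma\geq0$. The symbol $|\cdot|$ denotes the modulus or the spectral norm, and $\log$ is the principal logarithm. Rational numbers are encoded in binary, and polynomials by the list of all their coefficients. The length of the input is $L$, and $\poly$ stands for a positive quantity bounded by a fixed polynomial in $L$. The constants in $O(\cdot)$ are absolute. Complexity classes are as in~\cite{Garey}.

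\section{Stability of time-delay systems as a decision problem}\label{sec:problem}

\subsection{Time-delay system and decision problems}

Consider the system
\begin{equation}\label{eq:tds}
\dot x(t)=A_0x(t)+\sum_{j=1}^kA_jx(t-h_j),
\end{equation}
with $A_j\in\Q^{m\times m}$ and rational delays $h_j>0$. Set $h=\max_jh_j$ and $r=\sum_{j=0}^k|A_j|$. The \emph{roots} of the system are the zeros of
\begin{equation}\label{eq:f}
f(s)=\det\Big(sI-A_0-\sum_{j=1}^kA_j\e^{-h_js}\Big).
\end{equation}
Let $\alpha$ be their largest real part, and let $\nu$ be the number of roots with positive real part, counted with multiplicity. The system is exponentially stable if and only if $\alpha<0$~\cite{HaleLunel}.

\begin{definition}
Problem $\Stab(m,k)$ asks whether a given system~\eqref{eq:tds} is exponentially stable. Problem $\Gap(m,k)$ asks the same question, but its input also contains a rational tolerance $\eps\in(0,1]$, and it is promised that $|\alpha|\geq\eps$.
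\end{definition}

The second problem is the one solved by a computation of $\alpha$ to a requested number of digits. Since $\eps$ is written in binary, a polynomial algorithm must be polynomial in $\log(1/\eps)$. Algorithms and certificates for $\Gap$ need only be correct under the promise, and reductions to $\Gap$ must respect it.

\subsection{Algebraic numbers and their logarithms}

The height of an algebraic number is the largest modulus of a coefficient of its minimal polynomial over $\Z$. The number has \emph{polynomial size} if its degree and the logarithm of its height are $\poly$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] Polynomial size is preserved by complex conjugation and by a bounded number of field operations. If $\xi$ and $p\in\Q[s,z]$ have polynomial size and $p(\xi,\cdot)\neq0$, then so do the coefficients and the zeros of $p(\xi,\cdot)$. A nonzero number of polynomial size has modulus between $2^{-\poly}$ and $2^{\poly}$~\cite[Ch.~3]{Waldschmidt}.
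\item[(F2)] Resultants, greatest common divisors, real zeros and Cauchy indices of rational polynomials are computable in polynomial time. So is quantifier elimination over $\R$ when the total number of variables is fixed~\cite{Basu}. On bounded sets, elementary functions are computable to $n$ digits in time polynomial in $n$~\cite{Brent}.
\end{enumerate}

We also need the Hermite-Lindemann theorem, by which $\e^\xi$ is transcendental for every algebraic $\xi\neq0$, and the following weakened form of Baker's estimate~\cite[Th.~1]{Baker}.

\begin{lemma}\label{lem:baker}
There is an absolute constant $C$ with the following property. Let $\gamma_0,\gamma_1,\gamma_2$ and $\xi_1,\xi_2$, with $\xi_1\xi_2\neq0$, have heights at most $B\geq4$ and lie in a number field of degree $d$. If $\Lambda=\gamma_0+\gamma_1\log\xi_1+\gamma_2\log\xi_2$ is not zero, then
\[
\log|\Lambda|\geq-(2d\log B)^C .
\]
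\end{lemma}

\section{Preliminaries on approximate roots and cubic congruences}\label{sec:prelim}

\subsection{Approximate roots}

The first lemma shows that polynomially many digits of $f$ suffice to detect a root.

\begin{lemma}\label{lem:approx}
Fix $k$. From system~\eqref{eq:tds} and $\eps\in(0,1]$, one can compute in polynomial time a rational $\eta=2^{-\poly}$ with the following property. If $s_0\in\Cp$ and $|f(s_0)|\leq\eta$, then there is a root $s$ with $|s-s_0|<\eps$.
\end{lemma}

\begin{proof}
Expanding~\eqref{eq:f} gives $f(s)=p_0(s)+\sum_\lambda p_\lambda(s)\e^{-\lambda s}$. Here $p_0$ is monic of degree $m$, $\deg p_\lambda<m$, and $\lambda$ takes fewer than $(m+1)^k$ values, all at least $h_0=\min_jh_j$. Hence, with $\partial=\mathrm d/\mathrm ds$,
\begin{equation}\label{eq:annih}
\partial^m\prod_\lambda(1+\partial/\lambda)^mf=m!\,.
\end{equation}
This operator has order at most $N=m(m+1)^k$.

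Suppose that $s_0\in\Cp$, that $|f(s_0)|\leq1$, and that $f$ has no zero in the open disc of center $s_0$ and radius $\rho=\min(\eps,1/h)$. Since $|f(s)|\geq(|s|-r)^m$ for $s\in\Cp$ with $|s|\geq r$, we have $|s_0|\leq r+1$. Thus $|f|\leq F=(4r+2)^m$ on the disc. Harnack's inequality for the nonnegative harmonic function $\log(F/|f|)$ gives $|f|\leq F|f(s_0)|^{1/3}$ on the concentric disc of radius $\rho/2$. Inserting Cauchy's estimates in~\eqref{eq:annih} yields
\[
1\leq(1+1/h_0)^N\,N!\,(2/\rho)^NF\,|f(s_0)|^{1/3}.
\]
This is an explicit lower bound $2^{-\poly}$ for $|f(s_0)|$, and any smaller $\eta$ is suitable.
\end{proof}

In particular, under the promise $|\alpha|\geq\eps$,
\begin{equation}\label{eq:equiv}
\alpha>0\iff |f(s)|\leq\eta\ \text{ for some } s\in\Cp .
\end{equation}

\subsection{Cubic congruences}

An instance of \textsc{Subset Sum} consists of positive integers $a_1,\dots,a_N$ and $S$. A solution is a set of indices over which the $a_j$ sum to $S$. Deciding whether a solution exists is NP-complete~\cite{Garey}, and counting solutions is \#P-complete~\cite{Simon}. The next lemma adapts the encoding by quadratic congruences due to Manders and Adleman~\cite{Manders}. We need a cubic version because the phase of a real transfer function is odd.

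\begin{lemma}\label{lem:cubic}
Fix $K_0$. From an instance of \textup{\textsc{Subset Sum}} with $\mathcal N$ solutions, one can compute in polynomial time integers $K\geq K_0$, $X\in[1,K]$ and $g$ such that
\begin{equation}\label{eq:cong}
y^3\equiv gy\pmod K
\end{equation}
has exactly $2\mathcal N$ odd solutions with $|y|\leq4X$, and all of them satisfy $|y|\leq X$.
\end{lemma}

\begin{proof}
We may assume that $S$ is odd. Indeed, doubling the $a_j$, appending the item $1$ and replacing $S$ by $2S+1$ preserves $\mathcal N$. Set $G=1+S+\sum_ja_j$ and, for $1\leq j\leq N$,
\[
c_j=a_j+4^jG,\quad c_{N+j}=4^jG,\quad S'=S+G\sum_{l=1}^N4^l .
\]
Then $S'$ is odd. For $\xi\in\{-1,0,1\}^{2N}$, the equation $\sum_j\xi_jc_j=S'$ reads
\[
\Big(\sum_{j=1}^N\xi_ja_j-S\Big)+G\sum_{j=1}^N(\xi_j+\xi_{N+j}-1)4^j=0 .
\]
The first term has modulus less than $G$, so both terms vanish. The digits $\xi_j+\xi_{N+j}-1$ lie in $[-3,1]$, so they all vanish, which forces $\xi_j\in\{0,1\}$. This equation thus has exactly $\mathcal N$ solutions.

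Let $M$ be the least power of two exceeding $K_0$ and $S'+\sum_jc_j$. For $1\leq j\leq2N$, let $q_j$ be the least power of the $j$th odd prime exceeding $20NM$, and set $Q=\prod_jq_j$. Two integers $t_j\in[1,2M]$ satisfy $t_jQ/q_j\equiv c_j\pmod M$. They differ by $M$, so we can choose one that is coprime to $q_j$. Define
\[
\theta_j=t_jQ/q_j,\qquad X=\sum_j\theta_j<Q/5,\qquad K=2MQ .
\]
By the Chinese remainder theorem, choose $g\in[0,K)$ with $g\equiv\theta_j^2\pmod{q_j}$ for all $j$ and $g\equiv S'^2\pmod{2M}$.

Since $2\theta_j$ is coprime to $q_j$, the congruence $y^3\equiv gy$ holds modulo $q_j$ if and only if $y\equiv\xi_j\theta_j$ for some $\xi_j\in\{-1,0,1\}$, which is then unique. As $q_j$ divides $\theta_l$ for $l\neq j$, it holds modulo $Q$ if and only if $y\equiv\sum_j\xi_j\theta_j\pmod Q$. For $|y|\leq4X$, this means $y=\sum_j\xi_j\theta_j$, and then $|y|\leq X$.

Finally, $y$ is odd and satisfies the congruence modulo $2M$ if and only if $y\equiv\pm S'\pmod M$. For $y=\sum_j\xi_j\theta_j$, by the choice of $M$, this means $\sum_j\xi_jc_j=\pm S'$. There are $2\mathcal N$ such vectors $\xi$.
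\end{proof}

\section{A complexity dichotomy for time-delay systems}\label{sec:main}

\subsection{Systems with one delay}

The elimination of $\e^{-\tau s}$ in Step~1 below is classical~\cite{Walton,ChenGuNett}. Transcendence theory has also been used in decision problems for delay-free linear systems~\cite{Bell}. What has to be added is a bound on the working precision, and a way to count exponentially many crossings without any assumption on their multiplicity.

\begin{theorem}\label{thm:one}
Let $p\in\Q[s,z]$ have degree $m\geq1$ in $s$, with a leading coefficient $c(z)$ that does not vanish for $|z|\leq1$. Let $\tau>0$ be rational and let $f(s)=p(s,\e^{-\tau s})$. In time polynomial in the size of $(p,\tau)$, one can decide whether $f$ vanishes on the imaginary axis and, if it does not, compute the number $\nu$ of its zeros in $\Cp$.

In particular, $\Stab(m,1)$ is decidable in polynomial time, even when $m$ is part of the input.
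\end{theorem}

\begin{proof}
The last claim follows from the first, applied to $p=\det(sI-A_0-zA_1)$.

\emph{Step 1: imaginary zeros.} Let $d=\max(1,\deg_zp)$. Let $R(s)$ be the Sylvester determinant of $p(s,z)$ and $z^dp(-s,1/z)$, both taken with formal degree $d$ in $z$. Up to sign, its coefficient of $s^{2dm}$ is the Sylvester determinant of $c(z)$ and $z^dc(1/z)$. The latter polynomial has exact degree $d$ and all its zeros in $|z|<1$, so $R\neq0$.

Let $\omega_1<\dots<\omega_J$ be the real zeros of $\omega R(i\omega)$. If $p(i\omega,z)=0$ with $\omega$ real and $|z|=1$, then conjugation gives $p(-i\omega,1/z)=0$, so $R(i\omega)=0$. Therefore the function
\[
P(\omega,\theta)=p(i\omega,\e^{-i\theta})/c(\e^{-i\theta}),\qquad(\omega,\theta)\in\R^2,
\]
can vanish only on the lines $\omega=\omega_j$.

If $\omega_j\neq0$, then $\e^{-i\tau\omega_j}$ is transcendental, so $f(i\omega_j)=0$ only if $p(i\omega_j,\cdot)$ is the zero polynomial. Thus $f$ has an imaginary zero if and only if either $p(0,1)=0$, or the coefficients of $p$ with respect to $z$ have a common imaginary zero. This is decided by (F2). Assume from now on that there is no such zero.

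\emph{Step 2: precision.} We claim that $|f(i\omega_j)|\geq2^{-\poly}$. Write $w=\e^{-i\tau\omega_j}$ and factor $p(i\omega_j,\cdot)$, so that $f(i\omega_j)=\gamma\prod_l(w-\zeta_l)$ with at most $d$ factors. By (F1), $\gamma\neq0$ and the $\zeta_l$ have polynomial size. If $|w-\zeta_l|\leq1/2$, then
\[
\Lambda=\log(\zeta_l/w)=i\tau\omega_j+\log\zeta_l+2n\log(-1)
\]
for an integer $n$ with $|n|\leq\tau|\omega_j|+1$, and $0<|\Lambda|\leq2|w-\zeta_l|$. Lemma~\ref{lem:baker} gives $|w-\zeta_l|\geq2^{-\poly}$, which proves the claim.

Evaluating the $f(i\omega_j)$ with increasing precision therefore yields, in polynomial time, a rational $\mu=2^{-\poly}$ with $|f(i\omega_j)|\geq\mu$ for all $j$. Let $\Gamma=2^{\poly}$ bound $|\partial_zp(i\omega_j,z)|$ for $|z|=1$ and all $j$. Then $P$ has no zero in the slit plane
\[
\mathcal G=\R^2\setminus\bigcup_{j}\big\{(\omega_j,\theta):|\theta-\tau\omega_j|\geq\mu/\Gamma\big\}.
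\]
This set is simply connected, so $\arg P$ has a continuous determination on it.

\emph{Step 3: a staircase contour.} By (F1), applied to $|z_0|^2-1$ for each zero $z_0$ of $c$, we have $|c(z)|\geq2^{-\poly}$ for $|z|\leq1$. We can thus compute a rational $\rho=2^{\poly}$, larger than all $|\omega_j|$, such that
\begin{equation}\label{eq:far}
\Big|\frac{p(s,z)}{c(z)s^m}-1\Big|\leq\frac12\quad\text{for } |s|\geq\rho,\ |z|\leq1 .
\end{equation}
Compute rationals
\[
-\rho=a_0<\omega_1<a_1<\dots<\omega_J<a_J=\rho .
\]
Compute also $n_j\in\Z$ and $t_j\in\Q$ of polynomial size such that $\theta_j=2\pi n_j+2\arctan t_j$ satisfies $|\theta_j-\tau\omega_j|<\mu/\Gamma$. The polygonal path through
\[
(a_0,\theta_1),\ (a_1,\theta_1),\ (a_1,\theta_2),\ (a_2,\theta_2),\ \dots,\ (a_J,\theta_J)
\]
lies in $\mathcal G$. Let $\Delta$ be the variation of $\arg P$ along it.

Apply the argument principle to $f(s)/c(\e^{-\tau s})$ on the right half-disc of radius $\rho$. Its diameter corresponds to a segment of the line $\theta=\tau\omega$, which also lies in $\mathcal G$. This segment may be replaced by the staircase and two segments on the lines $\omega=\pm\rho$. Along these two segments and the semicircle, the quotient in~\eqref{eq:far} keeps its argument in $[-\pi/6,\pi/6]$. Hence
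\begin{equation}\label{eq:count}
\Big|\nu-\frac m2+\frac{\Delta}{2\pi}\Big|\leq\frac16 ,
\end{equation}
and it suffices to know $\Delta$ within an error of $1$.

\emph{Step 4: evaluation of $\Delta$.} If $\theta=2\pi n+2\arctan t$, then $\e^{-i\theta}=(1-it)/(1+it)$. On a horizontal edge, $P(\cdot,\theta_j)$ is therefore a polynomial over $\Q(i)$. On the vertical line $\omega=a_j$, $P$ has the same argument as
\[
q_j(t)=(1+t^2)^d\,p(ia_j,\e^{-i\theta})\,c(\e^{i\theta}),
\]
which is a polynomial over $\Q(i)$ without real zeros. The vertical edge contributes $n_{j+1}-n_j$ times the variation of $\arg q_j$ over $\R$, plus its variation from $t_j$ to $t_{j+1}$. The variation of the argument of a polynomial over an interval is given by a Cauchy index and two arctangents. So (F2) provides $\Delta$ in polynomial time.
\end{proof}

\begin{remark}
Theorem~\ref{thm:one} also decides the stability of the neutral system $\dot x(t)-E\dot x(t-\tau)=A_0x(t)+A_1x(t-\tau)$. Exponential stability requires $c(z)=\det(I-zE)$ to have no zero in $|z|\leq1$, and it is then equivalent to the absence of roots in $\Cp$~\cite{HaleLunel}.
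\end{remark}

\subsection{The scalar equation with two delays}

Consider an instance of $\Gap(1,2)$, with
\begin{equation}\label{eq:scalar}
f(s)=s+a-b_1\e^{-h_1s}-b_2\e^{-h_2s},\qquad\beta_j=|b_j| .
\end{equation}
If $b_1b_2=0$, Theorem~\ref{thm:one} applies. Otherwise, after a rational change of time scale and a renumbering, we may assume that
\[
\beta_1+\beta_2=1,\qquad\beta_1\geq\beta_2>0 .
\]
No order is assumed between $h_1$ and $h_2$. Every root in $\Cp$ satisfies $|s+a|\leq1$.

Call $n\in\Z^2$ an \emph{index} of $s$ if $|h_j\omega-\pi n_j|\leq5$ for $j=1,2$. Every $s$ has an index. There may be exponentially many indices to examine, but a whole line of them can be treated at once.

\begin{lemma}\label{lem:line}
Given $n^0,v\in\Z^2$ of polynomial size, one can in polynomial time either conclude that $\alpha>0$, or conclude that no root in $\Cp$ has an index in $n^0+\Z v$.
\end{lemma}

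The next lemma produces an unstable root when the phases of the terms of~\eqref{eq:scalar} nearly agree at some frequency.

\begin{lemma}\label{lem:rouche}
Let $\mathcal J$ be $\{1\}$ or $\{1,2\}$, let $\beta_*=\min_{j\in\mathcal J}\beta_j$, and let $0<\gamma\leq\beta_*/100$. Let $\omega_0$ be real and write $a+i\omega_0=\varrho\,\e^{i\chi}$. Assume that
\begin{enumerate}
\item $|\varrho-1+\gamma|\leq\gamma/100$;
\item $\beta_j\leq\gamma/100$ for $j\notin\mathcal J$;
\item for $j\in\mathcal J$, one has $h_j\sqrt\gamma\geq100$ and $b_j\e^{-ih_j\omega_0}=\beta_j\e^{i(\chi+u_j)}$, with $u_j$ real and $\beta_j|u_j|\leq\sqrt{\beta_*\gamma}/100$.
\end{enumerate}
Then $\alpha>0$.
\end{lemma}

These two lemmas are proved in Appendices~\ref{app:line} and~\ref{app:rouche}. We combine them through the alternative behind Lenstra's algorithm for integer programming~\cite{Lenstra}: a lattice is either dense at a given scale, or its points in a ball of comparable radius lie on few lines.

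\begin{theorem}\label{thm:scalar}
Problem $\Gap(1,2)$ is decidable in polynomial time.
\end{theorem}

\begin{proof}
If $a\geq1$, then $\alpha\leq0$, and the promise gives stability. Otherwise, set $\delta=1-|a|$ if $a\geq-1/2$, and $\delta=1$ if $a<-1/2$. From $|s+a|\leq1$, every root in $\Cp$ satisfies
\begin{equation}\label{eq:band}
|\omega|\leq\min(1,\sqrt{2\delta}) .
\end{equation}
In each case below, the previous cases are excluded.

\emph{Case 1: $h_j\sqrt\delta\leq10^7$ for some $j$.} By~\eqref{eq:band}, the indices of the roots in $\Cp$ satisfy $|n_j|\leq10^7$. Lemma~\ref{lem:line}, applied to the corresponding lines, decides the problem.

\emph{Case 2: $a<-1/2$.} Both delays exceed $10^7$, so $f(1/4)<0$ and there is a positive real root.

The last two cases use a window of frequencies. Let $0<\gamma\leq10^{-3}\delta$ and $c=10^{-3}\gamma/\delta$. Define $\omega_*\in[0,\sqrt{2\delta}]$ by $|a+i\omega_*|=1-\gamma$, and let $\mathcal I$ be the interval $|\omega-\omega_*|\leq c\sqrt\delta$. On $\mathcal I$, write $a+i\omega=\varrho(\omega)\e^{i\chi(\omega)}$ with $\chi$ continuous. There, $\varrho>0.99$ and $|\varrho'|=|\omega|/\varrho\leq2\sqrt\delta$. Hence $|\varrho-1+\gamma|\leq2c\delta$, and assumption 1) of Lemma~\ref{lem:rouche} holds throughout $\mathcal I$. In particular, $|a|=1-\delta\leq\varrho^2\leq1$. Since $\chi'=a/\varrho^2$, and $\delta\geq1/2$ when $a<0$, we obtain
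\begin{equation}\label{eq:chi}
|\chi'|\leq1,\qquad|\chi'-1|\leq4\delta\qquad\text{on }\mathcal I .
\end{equation}

\emph{Case 3: $\beta_2\leq10^{-5}\delta$.} Take $\gamma=10^{-3}\delta$, so that $c=10^{-6}$. Across $\mathcal I$, the function $h_1\omega+\chi(\omega)$ increases by at least $2c\sqrt\delta(h_1-1)>2\pi$. Some $\omega_0\in\mathcal I$ therefore gives $u_1=0$. Lemma~\ref{lem:rouche} with $\mathcal J=\{1\}$ shows that $\alpha>0$.

\emph{Case 4: $\beta_2>10^{-5}\delta$.} Take $\gamma=10^{-7}\delta$, so that $c=10^{-10}$, and note that $\delta\leq317\sqrt{\beta_2\delta}$. For $\phi\in\R^2$, define
\begin{equation}\label{eq:norm}
\|\phi\|^2=\min_{t\in\R}\Big(\frac{t^2}{\delta}+\sum_{j=1}^2\frac{\beta_j^2\big(\phi_j-(h_j+1)t\big)^2}{\beta_2\delta}\Big).
\end{equation}
This is a positive definite quadratic form with rational coefficients of polynomial size. Let $\mathcal L$ be the set of $\phi$ such that $b_j=\beta_j\e^{i\phi_j}$ for $j=1,2$. It is a translate of $2\pi\Z^2$ contained in $\pi\Z^2$.

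\emph{Claim A: every root in $\Cp$ has an index $n$ with $\|n\|\leq C_0$, where $C_0$ is an absolute constant.}

Choose $\pi n\in\mathcal L$ such that $\psi_j=(h_j+1)\omega-\pi n_j$ lies in $[-\pi,\pi]$ for $j=1,2$. As $|\omega|\leq1$, $n$ is an index. With $w_j=\beta_j\e^{-h_j\sigma-i\psi_j}$, the equation $f(s)=0$ gives
\[
w_1+w_2=(s+a)\e^{-i\omega}=1+O(\delta).
\]
For $a\geq0$, the last estimate follows from $0\leq\sigma\leq\delta$ and~\eqref{eq:band}. For $a<0$, it is trivial because $\delta\geq1/2$.

The numbers $\beta_j-w_j$ thus have sum $O(\delta)$. Their real parts are nonnegative, since $|w_j|\leq\beta_j$. Consequently,
\[
|\beta_2-w_2|^2\leq2\beta_2\,\mathrm{Re}(\beta_2-w_2)=O(\beta_2\delta),
\]
and then also $|\beta_1-w_1|=O(\sqrt{\beta_2\delta})$. The inequality $|\arg w|\leq\pi|1-w|$ now gives $\beta_j|\psi_j|=O(\sqrt{\beta_2\delta})$. Taking $t=\omega$ in~\eqref{eq:norm} shows that $\|\pi n\|=O(1)$.

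\emph{Claim B: if every point of $\R^2$ is within distance $c$ of $\mathcal L$ in the norm~\eqref{eq:norm}, then $\alpha>0$.}

Apply the hypothesis to the point with coordinates $h_j\omega_*+\chi(\omega_*)$. It gives $\phi\in\mathcal L$ of the form
\[
\phi_j=h_j\omega_*+\chi(\omega_*)+(h_j+1)t+u_j',
\]
with $|t|\leq c\sqrt\delta$ and $\beta_j|u_j'|\leq c\sqrt{\beta_2\delta}$. Set $\omega_0=\omega_*+t\in\mathcal I$ and $u_j=\phi_j-h_j\omega_0-\chi(\omega_0)$. By~\eqref{eq:chi}, $|u_j-u_j'|\leq4\delta|t|\leq4c\delta$. Hence
\[
\beta_j|u_j|\leq1300\,c\sqrt{\beta_2\delta}\leq\sqrt{\beta_2\gamma}/100 ,
\]
and Lemma~\ref{lem:rouche} applies with $\mathcal J=\{1,2\}$.

To conclude, compute in polynomial time a Gauss-reduced basis $v,v'$ of $\Z^2$ for the form~\eqref{eq:norm}~\cite{Lagarias}. It satisfies $\|v\|\leq\|v'\|$ and $|\langle v,v'\rangle|\leq\|v\|^2/2$, so that $\|lv+l'v'\|\geq\frac{\sqrt3}2|l'|\,\|v'\|$. If $7\|v'\|\leq c$, every point is within distance $\pi(\|v\|+\|v'\|)\leq c$ of $\mathcal L$, and Claim~B gives $\alpha>0$. Otherwise, by Claim~A, every root in $\Cp$ has an index on one of the lines $l'v'+\Z v$ with $|l'|\leq9C_0/c$. A bounded number of applications of Lemma~\ref{lem:line} then decides the problem.
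\end{proof}

\subsection{Two hard families}

We now turn to equations~\eqref{eq:osc} and~\eqref{eq:three}. In the construction below, the first long delay creates a chain of roots just to the left of the imaginary axis, a known effect of large delays~\cite{Lichtner}. These roots are numbered by odd integers $y$, and their frequencies are nearly a cubic function of $y$. The second delayed term is very weak and has a much longer delay. It pushes the root numbered $y$ across the axis exactly when $y$ solves~\eqref{eq:cong}.

\begin{theorem}\label{thm:hard}
Consider either equation~\eqref{eq:osc} or equation~\eqref{eq:three}. From an instance of \textup{\textsc{Subset Sum}} with $\mathcal N$ solutions, one can compute in polynomial time rationals $b,\beta,\eps\in(0,1)$ and integers $h_2>h_1>1$ such that the equation has no root with $|\sigma|\leq\eps$ and satisfies $\nu=2\mathcal N$.
\end{theorem}

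\begin{proof}
Up to a constant factor, the characteristic function is
\[
f(s)=D(s)+\e^{-h_1s}B(s),\qquad B(s)=b+\beta\e^{-Ts},
\]
where $T=h_2-h_1$, and $D(s)$ is $1+s+s^2/2$ for~\eqref{eq:osc} and $2s+\e^{-s}$ for~\eqref{eq:three}. Near the origin,
\begin{equation}\label{eq:logD}
\log D(s)=s-\kappa s^3+\lambda s^4+O(s^5),
\end{equation}
with $(\kappa,\lambda)$ equal to $(\frac16,\frac18)$ and $(\frac13,\frac13)$, respectively. On the imaginary axis, $|D(i\omega)|^2$ equals $1+\omega^4/4$ or $1+4\omega(\omega-\sin\omega)$. In both cases,
\begin{equation}\label{eq:flat}
|D(i\omega)|^2\geq1+\tfrac14\min(\omega^4,1).
\end{equation}
Neither function $D$ vanishes in $\Cp$. For the second one, a zero would satisfy $|s|\leq1/2$, hence $\mathrm{Re}\,D(s)>0$. Since $|D|\to\infty$ in $\Cp$, the minimum principle gives $|D|\geq1$ on $\Cp$.

\emph{Step 1: parameters.} Let $K,X,g$ be given by Lemma~\ref{lem:cubic}, with $K_0$ a sufficiently large absolute constant. Set
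\[
H=K^{20},\quad\beta=K^{-70},\quad\delta=(4X/H)^4,\quad\eps=K^{-100}.
\]
Adding to $g$ a multiple of $K$, which does not change~\eqref{eq:cong}, we arrange that $|g-H^3/(\kappa\pi^2)|\leq K$. Define
\[
b=1+\delta-\beta,\qquad h_1=H-1,\qquad T=2Hg/K .
\]
All these numbers are computed in polynomial time. Moreover, $T$ is a positive integer, and
\[
T=O(K^{79}),\qquad256K^{-80}\leq\delta\leq256K^{-76}.
\]
In particular, $0<b<1$.

\emph{Step 2: localization.} Let $s$ be a root with $\sigma\geq-\eps$. Then
\[
|D(s)|\e^{h_1\sigma}=|B(s)|\leq b+\beta\e^{\eps T}\leq1+\delta+O(K^{-91}).
\]
If $\sigma\geq0$, then $|D(s)|\geq1$ gives $h_1\sigma\leq2\delta$. Thus $\sigma=O(K^{-96})$ in all cases. Next, $\e^{-h_1\sigma}\leq1+2K^{-80}$ gives $|D(s)|\leq1+2\delta$. Hence $s=O(1)$ and $|D(i\omega)|\leq1+3\delta$. By~\eqref{eq:flat}, $\omega^4\leq28\delta$. The root therefore lies in the rectangle
\[
\mathcal R=\{s:|\sigma|\leq K^{-80},\ |\omega|\leq10X/H\}.
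\]

\emph{Step 3: numbering of the roots.} On $\mathcal R$, we have $s=O(K^{-19})$ and $|\e^{-Ts}|\leq\e$. Let $E(s)=h_1s+\log D(s)-\log B(s)$. By~\eqref{eq:logD},
\begin{equation}\label{eq:E}
\begin{aligned}
E(s)={}&Hs-\kappa s^3+\lambda s^4-\delta\\
&+\beta(1-\e^{-Ts})+O(K^{-95}).
\end{aligned}
\end{equation}
In particular, $E(s)=Hs-\kappa s^3+O(\beta)$. Since $f=\e^{-h_1s}B(1+\e^{E})$, the roots in $\mathcal R$ are, with their multiplicities, the solutions of
\begin{equation}\label{eq:mode}
E(s)=i\pi y,\qquad y\text{ an odd integer}.
\end{equation}
Write $\omega_y=\pi y/H$ and $s_y=i(\omega_y-\kappa\omega_y^3/H)$. A solution of~\eqref{eq:mode} in $\mathcal R$ satisfies
\begin{equation}\label{eq:near}
s=i\omega_y+O(K^{-77}),\qquad|y|\leq4X .
\end{equation}
At any point of $\mathcal R$ that satisfies~\eqref{eq:near}, we have $s^3=-i\omega_y^3+O(K^{-115})$, and therefore
\begin{equation}\label{eq:lin}
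E(s)-i\pi y=H(s-s_y)+O(\beta).
\end{equation}
Every solution of~\eqref{eq:mode} in $\mathcal R$ thus satisfies $s=s_y+O(K^{-90})$.

Conversely, let $y$ be odd with $|y|\leq X$. The disc $|s-s_y|\leq K^{-80}$ lies in $\mathcal R$, and its points satisfy~\eqref{eq:near}. On its boundary, $|H(s-s_y)|=K^{-60}$ dominates the error in~\eqref{eq:lin}. By Rouch\'e's theorem, \eqref{eq:mode} has exactly one solution in $\mathcal R$ for this $y$, and it is simple.

\emph{Step 4: real parts.} Let $s\in\mathcal R$ solve~\eqref{eq:mode}. Since $\kappa\pi^2g/H^3=1+O(K^{-59})$,
\[
\begin{aligned}
Ts&=\frac{2\pi i}{K}\Big(gy-\frac{\kappa\pi^2g}{H^3}\,y^3\Big)+O(K^{-11})\\
&=i\vartheta_y+O(K^{-11}),
\end{aligned}
\]
where $\vartheta_y=2\pi(gy-y^3)/K$. Taking real parts in~\eqref{eq:E} yields
\begin{equation}\label{eq:real}
H\sigma=\delta-\lambda\omega_y^4-\beta(1-\cos\vartheta_y)+O(K^{-81}).
\end{equation}

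If $y$ does not solve~\eqref{eq:cong}, then $1-\cos\vartheta_y\geq8K^{-2}$. Hence $H\sigma\leq-K^{-72}$ and $\sigma<-\eps$.

If $y$ solves~\eqref{eq:cong}, then $\cos\vartheta_y=1$, and $|y|\leq X$ by Lemma~\ref{lem:cubic}. So $\lambda\omega_y^4\leq\delta/2$, which gives $H\sigma\geq\delta/4$ and $\sigma>\eps$.

The roots with $\sigma\geq-\eps$ are therefore simple, satisfy $\sigma>\eps$, and correspond one-to-one to the $2\mathcal N$ solutions in Lemma~\ref{lem:cubic}.
\end{proof}

\begin{remark}
The construction needs the modulus of $D(i\omega)$ to stay flat beyond the order at which its phase bends. For $D(s)=s+a$, the modulus already grows at second order. This is the difference between Theorems~\ref{thm:scalar} and~\ref{thm:hard}.
\end{remark}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Fix $m\geq1$ and $k\geq1$.
\begin{enumerate}
\item If $k=1$, then $\Stab(m,k)$ and $\Gap(m,k)$ are decidable in polynomial time.
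\item If $(m,k)=(1,2)$, then $\Gap(m,k)$ is decidable in polynomial time.
\item In every other case, $\Gap(m,k)$ is coNP-complete, $\Stab(m,k)$ is coNP-hard, and computing $\nu$ is \#P-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two items are Theorems~\ref{thm:one} and~\ref{thm:scalar}. Equation~\eqref{eq:osc} has the form~\eqref{eq:tds} with $(m,k)=(2,2)$, and equation~\eqref{eq:three} with $(m,k)=(1,3)$. All other cases of the third item are reached by adding zero matrices and decoupled equations $\dot x=-x$. The system given by Theorem~\ref{thm:hard} respects the promise, is stable if and only if $\mathcal N=0$, and has $\nu=2\mathcal N$. This proves the hardness statements.

It remains to show that $\Gap(m,k)$ is in coNP. The roots in $\Cp$ satisfy $|s|\leq r$, and $|f'|\leq2^{\poly}$ on the part of $\Cp$ where $|s|\leq r+1$. If $\alpha>0$, there is thus a point $s_0\in\Cp\cap\Q(i)$ of polynomial size with $|f(s_0)|\leq\eta/3$. Given a point $s_0\in\Cp$, a verifier evaluates $f(s_0)$ within $\eta/3$, and accepts if the result has modulus at most $2\eta/3$. This takes polynomial time, since phases can be reduced modulo $2\pi$ and negligible exponentials replaced by zero. By~\eqref{eq:equiv}, acceptance implies $\alpha>0$.
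\end{proof}

\section{Computational issues}\label{sec:comp}

\subsection{Size of stability certificates}

Call \emph{verifier} a polynomial-time algorithm that reads a system and a string, and accepts only if the system is exponentially stable. An accepted string is a \emph{certificate}. A rational solution of a Lyapunov-Krasovskii matrix inequality, at any order of a hierarchy such as~\cite{Seuret}, is a certificate in this sense.

\begin{corol}
Unless $\mathrm{NP}=\mathrm{coNP}$, there is no verifier for which every stable equation~\eqref{eq:osc} has a certificate of length polynomial in $L+\log(2+1/|\alpha|)$. The same holds for~\eqref{eq:three}.
\end{corol}

\begin{proof}
By Theorem~\ref{thm:hard}, such certificates would be proofs of polynomial length that an instance of \textsc{Subset Sum} has no solution.
\end{proof}

No choice of basis, functional or integral inequality removes this obstruction.

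\subsection{What remains feasible in the hard cases}

\begin{prop}\label{prop:upper}
For fixed $k$, problem $\Gap(m,k)$ is decidable in time polynomial in $L$ and $hr$. For arbitrary $m$ and $k$, problem $\Stab(m,k)$ is decidable in time $2^{O(L)}$.
\end{prop}

\begin{proof}
Let $r'\in[r,m^2r]$ be the sum of the moduli of all entries of the $A_j$. Replace the exponentials in~\eqref{eq:f} by Taylor polynomials, of degree polynomial in $L$ and $hr$, so that the resulting polynomial $\tilde f$ is within $\eta/2$ of $f$ on the right half-disc of radius $r'$. By~\eqref{eq:equiv}, $\alpha>0$ if and only if $|\tilde f|\leq\eta/2$ somewhere on this half-disc, and (F2) decides this.

For the second claim, the delays are integer multiples of one rational $\tau$, with multipliers at most $2^{O(L)}$. Theorem~\ref{thm:one} then applies to a polynomial $p$ of size $2^{O(L)}$.
\end{proof}

The hardness of $\Gap$ is thus of the same kind as that of \textsc{Subset Sum}: it requires large numbers, here long delays. In the instances of Theorem~\ref{thm:hard}, $r$ is bounded, $L=O(\log h)$ and $|\alpha|\geq h^{-2}$. On these instances, a cost polynomial in $hr$ is achievable, whereas a cost polynomial in $\log(hr)$ would imply $\mathrm P=\mathrm{NP}$.

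\section{Application to examples}\label{sec:ex}

\begin{example}
Take $\dot x(t)=x(t)-2x(t-h)$, the first example of~\cite{Bajodek}. Here $p=s-1+2z$ and $R=s^2+3$. The zeros of $P$ are the points $\pm(\sqrt3,\pi/3+2\pi n)$ with $n\in\Z$. Formula~\eqref{eq:count} reduces to the classical count
\[
\nu=2\Big\lceil\frac{\sqrt3\,h}{2\pi}-\frac16\Big\rceil ,
\]
so stability holds exactly for $h<\pi/(3\sqrt3)\approx0.6046$. The role of Lemma~\ref{lem:baker} is to bound the number of digits needed to evaluate this ceiling. For $h=10^6$, eight digits give $\nu=551\,330$, whereas the order prescribed in~\cite{Bajodek} exceeds $hr=3\cdot10^6$.
\end{example}

\begin{example}
Take $\dot x(t)=-\frac12x(t-h_1)-\frac12x(t-h_2)$ with long delays, which falls under Case~4 of Theorem~\ref{thm:scalar}. If $h_2+1=2(h_1+1)$, the vector $(1,2)$ is very short in the norm~\eqref{eq:norm}, and the algorithm searches lines parallel to it. If instead $h_1+1$ and $h_2+1$ are consecutive Fibonacci numbers $F_l$ and $F_{l+1}$, then $\|(F_j,F_{j+1})\|=O(F_j/F_l+1/F_j)$ for $1\leq j\leq l$. Two consecutive values of $j$ near $l/2$ give a basis of vectors of norm $O(h^{-1/2})$. For large $l$, Claim~B then proves instability without any search.
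\end{example}

\section{Conclusions and perspectives}

With one delay, stability can be decided at a cost polynomial in the number of digits of the data, as for ordinary differential equations. With two delays in dimension two, or three delays in dimension one, this is impossible unless $\mathrm P=\mathrm{NP}$, although all parameters are known exactly. For the problem with a tolerance, these results and the algorithm for the scalar two-delay equation cover every dimension and every number of delays.

Two questions about the problem without tolerance remain open. We do not know whether $\Stab(1,2)$ is polynomial, nor whether $\Stab(m,k)$ belongs to coNP for $k\geq2$. Progress on both appears to require lower bounds on nonzero values of $|\alpha|$ for several delays, which Lemma~\ref{lem:baker} does not provide in polynomial form. On the practical side, the algorithms have not been implemented, and the constants in Theorem~\ref{thm:scalar} were chosen to shorten the proof. They would have to be lowered substantially before that algorithm is used.

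\appendices

\section{Proof of Lemma~\ref{lem:line}}\label{app:line}

\begin{proof}
The line is the union of $n^0+2\Z v$ and $n^0+v+2\Z v$. It suffices to treat $n=n^0+2tv$ with $t\in\Z$, on which the parity of each $n_j$ is constant. The indices of roots in $\Cp$ satisfy $|n_j|\leq h_j+2$, because $|\omega|\leq1$.

Let $\tilde\pi$ be a rational approximation of $\pi$ with $|\tilde\pi-\pi|(h+2)\leq1$, and set $\theta_j=h_j\omega-\tilde\pi n_j$. For integer $t$,
\[
\e^{-h_js}=(-1)^{n_j^0}\,\e^{-h_j\sigma-i\theta_j}\,\e^{i(\pi-\tilde\pi)n_j}.
\]
In~\eqref{eq:scalar}, replace the last factor by $1$. Replace the middle factor by a Taylor polynomial if $h_j\sigma\leq N$, and by $0$ if $h_j\sigma>N$. This defines a function $\tilde f(\sigma,\omega,t)$ that is a polynomial over $\Q(i)$ on each of at most four pieces. Let $\eta$ be given by Lemma~\ref{lem:approx}. The cutoff $N$, the Taylor degree and the number of digits of $\tilde\pi$ can all be taken $\poly$ in such a way that $|\tilde f-f|\leq\eta/2$ whenever $t$ is an integer and
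\begin{equation}\label{eq:box}
\sigma\geq0,\qquad|\theta_j|\leq6,\qquad|n_j|\leq h_j+2\quad(j=1,2).
\end{equation}

Let $\mathcal T$ be the set of real $t$ for which some $(\sigma,\omega)$ satisfies~\eqref{eq:box} and $|\tilde f|\leq\eta/2$. This formula has three real variables. By (F2), $\mathcal T$ is computed in polynomial time as a finite union of points and intervals with algebraic endpoints. We can then test whether it contains an integer.

If it does, then $|f|\leq\eta$ at some point of $\Cp$, and $\alpha>0$ by~\eqref{eq:equiv}. If it does not, no root in $\Cp$ has an index $n^0+2tv$, since such a root would place $t$ in $\mathcal T$.
\end{proof}

\section{Proof of Lemma~\ref{lem:rouche}}\label{app:rouche}

\begin{proof}
Set $\mu=\sqrt{\beta_*\gamma}$, so that $\gamma\leq\mu/10$, $\mu\leq\beta_*/10$ and $\mu\leq\sqrt\gamma$. Let $\bar h=\sum_{j\in\mathcal J}\beta_jh_j$. As $\beta_1\geq1/2$, we have $\bar h\geq50/\sqrt\gamma$. Write $s=i\omega_0+z$ and $z_j=iu_j-h_jz$, and define
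\[
\ell(z)=\bar hz-\gamma-i\sum_{j\in\mathcal J}\beta_ju_j .
\]
The disc $|\ell(z)|\leq\gamma/2$ lies in $\mathrm{Re}\,z>0$. On this disc,
\[
\bar h|z|\leq1.5\gamma+0.02\mu\leq0.17\mu .
\]
It follows that $|z|\leq0.01\gamma$ and that $\beta_j|z_j|\leq0.18\mu$ for $j\in\mathcal J$. In particular, $|z_j|\leq1$, and so
\[
\beta_j|\e^{z_j}-1-z_j|\leq\beta_j|z_j|^2\leq0.04\gamma .
\]
Using $\beta_1+\beta_2=1$, we have the identity
\[
\begin{aligned}
\e^{-i\chi}f(s)-\ell(z)={}&(\varrho-1+\gamma)+z\e^{-i\chi}\\
&-\sum_{j\in\mathcal J}\beta_j(\e^{z_j}-1-z_j)\\
&+\sum_{j\notin\mathcal J}\big(\beta_j-b_j\e^{-i\chi-h_js}\big).
\end{aligned}
\]
On the disc, its right-hand side has modulus at most $(0.01+0.01+0.08+0.02)\gamma<\gamma/2$. By Rouch\'e's theorem, $f$ has a zero there, and this zero has positive real part.
\end{proof}

\end{document}
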